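\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\tg}{\tilde g}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[A height estimate for translating equations]{A direct height estimate for the Dirichlet problem of translating mean curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhou proved that the translating mean curvature equation is uniquely solvable, with arbitrary continuous boundary values, on a bounded mean convex $C^2$ domain whose closure contains no closed minimal hypersurface. We give a short proof of this theorem in every dimension. The main step is an a priori height estimate. A very tall graph crosses some horizontal slab of unit height over a set of small volume, and two integrations by parts show that the corresponding level sets subconverge to a closed minimal hypersurface. The Leray--Schauder method then gives the solution.
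\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Dirichlet problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\dv\Big(\frac{Du}{\omega}\Big)&=\frac{\alpha}{\omega}&&\text{in }\Omega,\qquad \omega=\sqrt{1+|Du|^2},\\
u&=\psi&&\text{on }\pa\Omega,
\end{aligned}\right.
\end{equation}
where $\alpha\in\R$ and $\Omega$ lies in a smooth connected Riemannian manifold $(N,g)$ of dimension $n\geq2$. Except in the appendix, $\Omega$ is a \emph{bounded $C^2$ domain}: a connected open set with compact closure and nonempty $C^2$ boundary. It is \emph{mean convex} if $H_{\pa\Omega}=\dv\vec v\geq0$ for the outward unit normal $\vec v$.

\subsection{Background}
The graph of a solution moves by vertical translation under mean curvature flow in $N\times\R$. For Euclidean domains see White \cite{Whi15} and Wang \cite{Wang11}, and for manifolds under a Ricci curvature condition see Casteras--Heinonen--Holopainen \cite{CHH19}. In a general manifold the obstacle is the $C^0$ estimate. Mean convexity does not provide it: on a hemisphere there is no solution when $\alpha=n$ \cite[Appendix C]{Zhou19}.

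Zhou \cite{Zhou19} showed that it suffices to exclude closed minimal hypersurfaces from $\bar\Omega$. We know of two earlier proofs. The original one builds a Miranda--Giusti theory of generalized solutions for a conformal metric on $N\times\R$. It studies the sets where such a solution is infinite, and then recovers interior smoothness and boundary continuity. The second \cite{Zhou22} covers a larger class of equations. It solves auxiliary problems by Perron's method and runs the blow-up argument of Schoen--Yau, using the convergence theory of almost minimizing boundaries in $N\times\R$ and curvature estimates for them.

\subsection{Main Results}
The following is the hypothesis of \cite{Zhou19}, under the name used in \cite{GZ20}.

\begin{Def}\label{def:ncm}
By a closed minimal hypersurface we mean a nonempty compact set $\Sigma$ which is the closure of a smooth embedded minimal hypersurface $\Sigma\setminus S$ without boundary. The closed set $S$ must be empty if $n\leq7$, and must have Hausdorff measure $H^s(S)=0$ for all $s>n-7$ if $n>7$. The domain $\Omega$ is NCM (non-closed-minimal) if $\bar\Omega$ contains no such $\Sigma$.
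\end{Def}

Our purpose is a simple proof of \cite[Theorem 1.4]{Zhou19}.

\begin{theorem}[Theorem \ref{thm:exist}]\label{thm:A}
Let $\Omega$ be a bounded $C^2$ domain which is mean convex and NCM. For every $\alpha\in\R$ and $\psi\in C(\pa\Omega)$, problem \eqref{eq:main} has exactly one solution in $C^2(\Omega)\cap C(\bar\Omega)$.
\end{theorem}

We obtain it by proving the missing $C^0$ estimate directly.

\begin{theorem}[Theorem \ref{thm:height}]\label{thm:B}
Let $\Omega$ be a bounded $C^2$ NCM domain and let $a\geq0$. There is $C=C(\Omega,a)$ such that every $u\in C^2(\Omega)\cap C(\bar\Omega)$ with $|\dv(Du/\omega)|\leq a/\omega$ satisfies
\[
\min_{\pa\Omega}u-C\leq u\leq\max_{\pa\Omega}u+C .
\]
\end{theorem}

\begin{Rem}
Mean convexity is not assumed here. On mean convex domains such a bound follows from Theorem \ref{thm:A} by comparison, as in Gao--Zhou \cite[Section 2]{GZ20}. We go in the opposite direction.
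\end{Rem}

The idea is as follows. If the heights of $u_k$ tend to infinity, then by the pigeonhole principle we can add constants so that $\{0<u_k<1\}$ has volume tending to zero. Cut $u_k$ off at the levels $0$ and $1$. One integration by parts shows that the truncations converge, without loss of total variation, to the characteristic function of a set $E\subset\Omega$ which almost minimizes perimeter in $N$. A second shows that $\pa E$ is stationary in $N$. Hence $\pa E$ is a closed minimal hypersurface.

The argument takes place in $N$, and no limit of the graphs is taken. Since the truncations have compact support in $\Omega$, contact between $\pa E$ and $\pa\Omega$ is not a separate case. We need no generalized solutions, traces, curvature estimates, boundary tangent cones or maximum principles for nonsmooth hypersurfaces. The one deep result of geometric measure theory that we quote is the classical regularity theorem for almost minimizers. Both earlier proofs use it too. Here it is applied once, to a set already known to be stationary, in order to meet the smoothness required by Definition \ref{def:ncm}.

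What we believe to be new is the choice of slab and the resulting proof of Theorem \ref{thm:B}. The individual tools are known. Lemma \ref{lm:volume} is the truncation method of De Giorgi and Stampacchia. The calibration in Step 2 of Section \ref{sec:proof} is a version in $N$ of the one used in $N\times\R$ by Eichmair \cite[Example A.1]{Eic09} and Zhou \cite[Section 2]{Zhou22}; compare also Metzger--Schulze \cite{MS08}. Passing to the limit in a first variation by Reshetnyak's theorem is a device of Luckhaus--Modica \cite{LM89}. The geometric picture is familiar from Ilmanen's elliptic regularization \cite{Ilm94} and from White's description of the long time limit of mean convex flow \cite{Whi00}. The gradient estimates use the barrier of Jenkins--Serrin \cite{JS68} and the method of Korevaar \cite{Kor86}; see Spruck \cite{Spr07} for these on manifolds.

\subsection{Outline}
Section \ref{sec:pre} fixes notation and states the standard results that we quote. Section \ref{sec:height} proves Theorem \ref{thm:B}, Section \ref{sec:grad} the gradient estimates, and Section \ref{sec:exist} Theorem \ref{thm:A}. Appendix \ref{sec:app}, which is not used elsewhere, gives a short proof of the other existence theorem of \cite{Zhou19}, for generalized solutions.

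\section{Perimeters and elliptic equations in Riemannian manifolds}\label{sec:pre}
This section collects the background material.

\subsection{Notation}
Integrals are with respect to the volume of $N$ unless another measure is shown. Indices denote covariant derivatives in an orthonormal frame. For a $C^2$ function $u$ we put
\[
X=\frac{Du}{\omega},\qquad \tg^{ij}=\tg^{ij}(Du)=\delta_{ij}-X_iX_j,\qquad \mL u=\omega\dv X=\tg^{ij}u_{ij}.
\]
The equation in \eqref{eq:main} reads $\mL u=\alpha$. Note that $\mL(c\pm u)=\pm\mL u$ for constants $c$, and that the eigenvalues of $(\tg^{ij})$ lie in $[\omega^{-2},1]$. Since $\la X,Du\ra=\omega-1/\omega$,
\begin{equation}\label{eq:one}
\omega-1\leq\la X,Du\ra\leq|Du|\leq\omega .
\end{equation}
Let $d$ be the signed distance to $\pa\Omega$, positive in $\Omega$. Fix $\delta_0\in(0,1)$ so small that $\{|d|\leq\delta_0\}$ is a compact tubular neighborhood of $\pa\Omega$ on which $d$ is $C^2$. Fix $\kappa\geq0$ with $\Ric\geq-\kappa g$ on $\bar\Omega$.

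\subsection{The perimeter}
We write $\lambda_F$ for the characteristic function of a measurable set $F\subset\subset N$. Its perimeter, taken in all of $N$, is
\[
P(F)=\sup\Big\{\int_F\dv W:\ W\text{ a $C^1_c$ vector field on }N,\ |W|\leq1\Big\}.
\]
If $P(F)<\infty$, then $\pa^*F$ is the reduced boundary, $\nu$ its outer normal and $\pa F$ its closure. A sequence $f_k\in C^1_c(\Omega)$ with $\int(|f_k|+|Df_k|)$ bounded has a subsequence converging in $L^1$, by Rellich's theorem. If the limit is $\lambda_E$, the definition gives $P(E)\leq\liminf\int|Df_k|$.

\begin{theorem}[Reshetnyak]\label{thm:resh}
Suppose $f_k\in C_c^1(\Omega)$, $f_k\to\lambda_E$ in $L^1(N)$ and $\int|Df_k|\to P(E)<\infty$. If $G:TN\to\R$ is continuous and $G(tp)=|t|G(p)$ for all $t\in\R$, then $\int G(Df_k)\to\int_{\pa^*E}G(\nu)\,dH^{n-1}$.
\end{theorem}

This is \cite[Theorem 2.39]{AFP00}, applied to the vector measures $Df_k\,d\!\vol$ after an isometric embedding of $N$ in a Euclidean space.

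\begin{theorem}[De Giorgi, Federer, Tamanini]\label{thm:reg}
Suppose $E\subset\subset N$ and, for some constant $\Lambda$,
\[
P(E)\leq P(F)+\Lambda\vol(E\Delta F)\qquad\text{for all measurable }F\subset\subset N .
\]
Then $\pa^*E$ is an embedded $C^{1,\gamma}$ hypersurface for some $\gamma>0$, and $S=\pa E\setminus\pa^*E$ is closed. If $n\leq7$ then $S$ is empty, and otherwise $H^s(S)=0$ for all $s>n-8$.
\end{theorem}

For $\R^n$ see \cite[Theorems 26.5 and 28.1]{Mag12}. On a manifold it is \cite[Theorem 1.1]{Sim22}, applied in a chart with coefficient matrix $\det(g)\,g^{-1}$.

\subsection{Elliptic equations}
Besides the strong maximum principle and interior Schauder theory, we use the following facts.

\begin{theorem}\label{thm:ell}
Let $\Omega$ be a bounded $C^2$ domain, $\psi\in C^2(\bar\Omega)$ and $\beta\in\R$.
\begin{enumerate}
\item Let $(b^{ij})\in C^{0,\gamma}(\bar\Omega)$ be positive definite and $n<p<\infty$. There is a unique $u\in W^{2,p}(\Omega)$ with $b^{ij}u_{ij}=\beta$ and $u=\psi$ on $\pa\Omega$. It belongs to $C^{2,\gamma}_{loc}(\Omega)$. Its $W^{2,p}$ norm is bounded in terms of $\Omega,p,\gamma,\beta,\psi$ and the ellipticity constant and $C^{0,\gamma}$ norm of $(b^{ij})$.
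\item Let $u\in C^1(\bar\Omega)\cap W^{2,2}(\Omega)$ satisfy $\mL u=\beta$ and $u=\psi$ on $\pa\Omega$, with $\|u\|_{C^1}+\|\psi\|_{C^2}+|\beta|\leq M$. Then $\|u\|_{C^{1,\gamma}(\bar\Omega)}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on $\Omega$ and $M$. Likewise, interior $C^1$ bounds give interior $C^{1,\gamma}$ bounds.
\item Let $\mathcal T$ be a continuous compact map of a Banach space into itself. If the solutions of $u=\sigma\mathcal Tu$, $0\leq\sigma\leq1$, form a bounded set, then $\mathcal T$ has a fixed point.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorems 9.13, 9.15 and 9.19]{GT01}. Part (2) is the estimate of Ladyzhenskaya--Ural'tseva for general quasilinear equations \cite[Theorems 13.1 and 13.2]{GT01}; for weak solutions see also \cite[Theorem 1]{Lie88}. Part (3) is the Leray--Schauder theorem \cite[Theorem 11.3]{GT01}. These references work in $\R^n$. The estimates are local and carry over to $N$ in charts, and solvability in (1) then follows as usual from the maximum principle and the method of continuity.

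\section{The height estimate}\label{sec:height}
This section contains the only use of the NCM condition. Applying the following result to $u$ and $-u$ gives Theorem \ref{thm:B}.

\begin{theorem}\label{thm:height}
Let $\Omega$ be a bounded $C^2$ NCM domain. If $u\in C^2(\Omega)\cap C(\bar\Omega)$ and $|\mL u|\leq a$, then $\max_{\bar\Omega}u\leq\max_{\pa\Omega}u+C(\Omega,a)$.
\end{theorem}

\subsection{The volume of superlevel sets}
First we rule out tall thin spikes.

\begin{lem}\label{lm:volume}
There is $v_0=v_0(\Omega,a)>0$ such that, if $u\in C^2(\Omega)\cap C(\bar\Omega)$ and $|\mL u|\leq a$, then
\[
\vol\{u>t\}\geq v_0\qquad\text{whenever}\quad\max_{\pa\Omega}u<t\leq\max_{\bar\Omega}u-1 .
\]
\end{lem}

\begin{proof}
Let $c$ be a constant for the Sobolev inequality $\|f\|_{n/(n-1)}\leq c\int(|Df|+|f|)$ on $W^{1,1}_0(\Omega)$, and put $v_0=(2c(a+n+1))^{-n}$. For $t\leq s<\max u$ let
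\[
f=(u-s)^+,\qquad m(s)=\int_\Omega f>0,\qquad V(s)=\vol\{u>s\}.
\]
Then $m$ is Lipschitz and $m'=-V$ a.e. The function $f$ has compact support in $\Omega$ and $|\dv X|\leq a$, so \eqref{eq:one} gives
\[
\int|Df|\leq\int\la X,Df\ra+V\leq am+V .
\]
By the inequalities of H\"older and Sobolev, $m\leq cV^{1/n}((a+1)m+V)$.

Suppose $V(t)<v_0$. Then $c(a+1)V^{1/n}\leq\frac12$ on $[t,\max u)$, and so $m\leq2cV^{1+1/n}$ there. Writing $m=2cy^{n+1}$, we obtain
\[
y^n\leq V=-2c(n+1)y^ny'\qquad\text{a.e.}
\]
Divide by $y^n$ and integrate over $[t,\max u)$. This gives
\[
\max u-t\leq2c(n+1)y(t)\leq2c(n+1)V(t)^{1/n}<1,
\]
contrary to the choice of $t$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:height}}\label{sec:proof}
Assume that the theorem is false. We shall find a closed minimal hypersurface in $\bar\Omega$. Constants $C$ are independent of $k$.

\medskip
\noindent\textbf{Step 1: the choice of a slab.}
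After adding constants we have $u_k\in C^2(\Omega)\cap C(\bar\Omega)$ with $|\mL u_k|\leq a$, $\max_{\pa\Omega}u_k=0$ and $\max u_k\geq k+2$. One of the $k$ disjoint sets $\{j<u_k<j+1\}$, $j=1,\dots,k$, has volume at most $\vol(\Omega)/k$. Replace $u_k$ by $u_k-j$. Then $\max u_k\geq2$, and with Lemma \ref{lm:volume} we have
\begin{equation}\label{eq:slab}
u_k<0\ \text{ on }\pa\Omega,\qquad \varepsilon_k:=\vol\{0<u_k<1\}\to0,\qquad\vol\{u_k>1\}\geq v_0 .
\end{equation}
Fix a smooth nondecreasing function $\Phi$ on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $f_k=\Phi(u_k)\in C^2_c(\Omega)$, extended by zero to $N$. We write $\omega_k$ and $X_k$ for the quantities $\omega$ and $X$ of $u_k$.

\medskip
\noindent\textbf{Step 2: the limit set.}
We claim that there is a constant $\Lambda$ such that, for all $k$ and all measurable $F\subset\subset N$,
\begin{equation}\label{eq:key}
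\int|Df_k|\leq P(F)+\Lambda\int|f_k-\lambda_F|+C\varepsilon_k .
\end{equation}
Fix a $C^1_c$ vector field $Z$ on $N$ with $|Z|\leq1$ and $Z=-Dd$ near $\pa\Omega$. Put $h_k=-\dv X_k$ in $\Omega$ and $h_k=\dv Z$ in $N\setminus\Omega$. Then $|h_k|\leq\Lambda:=a+\max|\dv Z|$. For small $\delta>0$ let
\[
\rho=\Phi(d/\delta-1),\qquad W=(1-\rho)Z-\rho X_k .
\]
Then $W$ is a $C^1_c$ vector field on $N$ with $|W|\leq1$, and
\[
\dv W=(1-\rho)\dv Z-\rho\dv X_k+|D\rho|\big(1-\la Dd,X_k\ra\big).
\]
The last term is nonnegative, and $\rho\to\lambda_\Omega$ pointwise as $\delta\to0$. Hence $\int_Fh_k\leq P(F)$ by the definition of the perimeter. On the other hand \eqref{eq:one} gives
\[
\int|Df_k|\leq\int_\Omega\big(\la X_k,Df_k\ra+\Phi'(u_k)\big)\leq\int h_kf_k+C\varepsilon_k .
\]
These two inequalities imply \eqref{eq:key}.

We use \eqref{eq:key} three times. With $F=\emptyset$ it bounds $\int|Df_k|$, so a subsequence of $f_k$ converges in $L^1(N)$. Since $0\leq f_k\leq 1$ and $\int f_k(1-f_k)\leq\varepsilon_k$, the limit is $\lambda_E$ for a set $E\subset\Omega$ of finite perimeter. By \eqref{eq:slab}, $\vol(E)\geq v_0$. With $F=E$ and lower semicontinuity we get
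\begin{equation}\label{eq:strict}
\int|Df_k|\to P(E).
\end{equation}
With $F$ arbitrary we then get
\begin{equation}\label{eq:almost}
P(E)\leq P(F)+\Lambda\vol(E\Delta F).
\end{equation}

\medskip
\noindent\textbf{Step 3: the first variation.}
Let $Y$ be any smooth vector field on $N$; no condition is imposed along $\pa\Omega$. For unit vectors $e$ and $t\geq0$ define
\[
G(te)=t\big(\dv Y-\la\nabla_eY,e\ra\big).
\]
In $\Omega$ consider the $C^1$ vector field $T_k=\omega_kY-\la Y,Du_k\ra X_k$. The Hessian term $\nabla^2u_k(X_k,Y)$ occurs twice in its divergence, with opposite signs. Thus
\begin{align*}
\dv T_k&=\omega_k\dv Y-\la\nabla_{X_k}Y,Du_k\ra-\la Y,X_k\ra\,\mL u_k,\\
\la T_k,Du_k\ra&=\la Y,X_k\ra .
\end{align*}
If $Du_k=|Du_k|e$ with $|e|=1$, then $\la\nabla_{X_k}Y,Du_k\ra=\la X_k,Du_k\ra\la\nabla_eY,e\ra$. By \eqref{eq:one}, both $\omega_k$ and $\la X_k,Du_k\ra$ differ from $|Du_k|$ by at most $1$. Since $|\mL u_k|\leq a$, it follows that
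\[
|\dv T_k-G(Du_k)|\leq C,\qquad|\la T_k,Du_k\ra|\leq C .
\]
Therefore the function
\[
\dv\big(\Phi'(u_k)T_k\big)-G(Df_k)=\Phi'(u_k)\big(\dv T_k-G(Du_k)\big)+\Phi''(u_k)\la T_k,Du_k\ra
\]
is bounded by $C$ and vanishes outside $\{0<u_k<1\}$. The field $\Phi'(u_k)T_k$ has compact support in $\Omega$, so integration gives $|\int G(Df_k)|\leq C\varepsilon_k$. By \eqref{eq:strict} and Theorem \ref{thm:resh},
\begin{equation}\label{eq:stat}
\int_{\pa^*E}\big(\dv Y-\la\nabla_\nu Y,\nu\ra\big)\,dH^{n-1}=0 .
\end{equation}

\medskip
\noindent\textbf{Step 4: the contradiction.}
Both $E$ and $N\setminus\bar\Omega$ have positive volume and $N$ is connected. So $P(E)>0$, and $\pa E$ is a nonempty compact subset of $\bar\Omega$. By \eqref{eq:almost} and Theorem \ref{thm:reg}, it is an embedded $C^{1,\gamma}$ hypersurface away from a closed set $S$, which is empty for $n\leq7$ and has dimension at most $n-8$ otherwise. By \eqref{eq:stat}, its local graph functions are weak solutions of the minimal surface equation of $N$. They are smooth by difference quotients and Schauder theory. Thus $\pa E$ is a closed minimal hypersurface in $\bar\Omega$, contrary to the NCM condition. \qed

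\begin{Rem}
The proof only needs to exclude hypersurfaces which bound a subset of $\Omega$, have finite area, are stationary across their singular set, and have a singular set of dimension at most $n-8$. So Theorems \ref{thm:A} and \ref{thm:B} remain true if any of these requirements is added to Definition \ref{def:ncm}.
\end{Rem}

\section{Gradient estimates}\label{sec:grad}
In this section a bound for $u$ is turned into a bound for $Du$. Both arguments are classical, and we include them in the form needed here.

\subsection{The boundary estimate}
The next lemma contains the only use of mean convexity.

\begin{lem}\label{lm:bdry}
Let $\Omega$ be mean convex. Suppose $u\in C^2(\Omega)\cap C^1(\bar\Omega)$, $|\mL u|\leq a$, $|u|\leq M$, and $u=\psi$ on $\pa\Omega$ with $\|\psi\|_{C^2(\bar\Omega)}\leq M$. Then $\max_{\pa\Omega}|Du|\leq C(\Omega,a,M)$.
\end{lem}

\begin{proof}
On $\pa\Omega$ we have $\Delta d=-H_{\pa\Omega}\leq0$. Along each inward normal geodesic $\nabla^2d$ is given by Jacobi fields, and the Riccati equation reads $(\Delta d)'=-|\nabla^2d|^2-\Ric(Dd,Dd)\leq\kappa$. Hence $\Delta d\leq\kappa d$ for $0\leq d\leq\delta_0$.

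For $B\geq1$ and $0<\delta\leq\delta_0$, consider on $\{0\leq d\leq\delta\}$ the function
\[
v=\psi+\chi(d),\qquad\chi(t)=B^{-1}\log(1+t/\delta^2).
\]
With $q=\chi'(d)$ we have $\chi''(d)=-Bq^2$, $qd\leq1$ and $q\geq1/(2B\delta)$. Given $B$, take $\delta$ so small that $\chi(\delta)\geq2M$ and $q\geq2M+1$. Then $\omega_v=\sqrt{1+|Dv|^2}$ lies between $q/2$ and $2q$. Using $\nabla^2d(Dd,\cdot)=0$ and $\tg^{ij}=\tg^{ij}(Dv)$, we compute
\begin{align*}
\mL v&=\tg^{ij}\psi_{ij}+q\Big(\Delta d-\frac{\nabla^2d(D\psi,D\psi)}{\omega_v^2}\Big)-Bq^2\,\tg^{ij}d_id_j\\
&\leq nM+\kappa+4M^2\max_{|d|\leq\delta_0}|\nabla^2d|-\frac B4 .
\end{align*}
Fix $B$ so that the right side is less than $-a$. At an interior maximum of $u-v$ we would have $Du=Dv$ and $\nabla^2u\leq\nabla^2v$, hence $\mL u\leq\mL v<-a$, which is impossible. Since $u\leq v$ where $d=0$ or $d=\delta$, we get $u\leq v$ on the collar. The same argument applies to $-u$ and $-\psi$. Thus $|u-\psi|\leq\chi(d)$ near $\pa\Omega$, and $|Du|\leq M+\chi'(0)$ on $\pa\Omega$.
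\end{proof}

\subsection{The global and interior estimates}
One computation gives both.

\begin{lem}\label{lm:grad}
Suppose $u\in C^3(\Omega)\cap C^1(\bar\Omega)$, $|u|\leq M$ and $\mL u=\beta$ for a constant $\beta\in[-a,a]$. Then
\begin{enumerate}
\item $\max_{\bar\Omega}\omega\leq C(\Omega,a,M)\max_{\pa\Omega}\omega$;
\item $\max_K\omega\leq C(K,\Omega,a,M)$ for every compact $K\subset\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\omega_i=X_ku_{ki}$ and $\nabla_jX_k=\tg^{kl}u_{lj}/\omega$. Differentiating $\tg^{ij}u_{ij}=\beta$ in the direction $X$ gives $\tg^{ij}u_{ijk}X_k=2\tg^{ij}\omega_i\omega_j/\omega$. By the Ricci identity,
\[
\tg^{ij}\omega_{ij}=\tg^{ij}u_{ijk}X_k+\Ric(X,Du)+\frac1\omega\tg^{ij}\tg^{kl}u_{ki}u_{lj}\geq\frac2\omega\tg^{ij}\omega_i\omega_j-\kappa\omega .
\]
Equivalently,
\begin{equation}\label{eq:jacobi}
\tg^{ij}(1/\omega)_{ij}\leq\kappa/\omega .
\end{equation}

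Given $\zeta\in C^2(\bar\Omega)$, choose $\mu>0$ with $\mu^2/4-\mu(a+n\max|\nabla^2\zeta|)>\kappa$. Put $\phi=u+\zeta$ and $\eta=e^{\mu\phi}-1$. We claim that
\begin{equation}\label{eq:max}
\omega\leq2+2|D\zeta|\quad\text{at any positive interior maximum of }\eta\omega .
\end{equation}
Let $m>0$ be the maximum value. Then $\eta-m/\omega$ attains its maximum $0$ at the same point. There \eqref{eq:jacobi} gives $\tg^{ij}\eta_{ij}\leq\kappa m/\omega=\kappa\eta\leq\kappa e^{\mu\phi}$, so
\[
\mu^2\tg^{ij}\phi_i\phi_j+\mu(\beta+\tg^{ij}\zeta_{ij})\leq\kappa .
\]
If $\omega>2+2|D\zeta|$, then $|D\phi|\geq\omega-1-|D\zeta|\geq\omega/2$ and hence $\tg^{ij}\phi_i\phi_j\geq\frac14$. This contradicts the choice of $\mu$ and proves \eqref{eq:max}.

For (1) take $\zeta\equiv M+1$, so that $e^\mu-1\leq\eta\leq e^{\mu(2M+1)}$. The maximum of $\eta\omega$ is attained on $\pa\Omega$ or at a point where $\omega\leq2$, and (1) follows.

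For (2) take $\zeta\leq M+1$ with $\zeta=M+1$ on $K$ and $\zeta=-M$ on $\pa\Omega$. Then $\eta\geq e^\mu-1$ on $K$ and $\eta\leq0$ on $\pa\Omega$. So the maximum of $\eta\omega$ is positive and interior, and \eqref{eq:max} gives
\[
(e^\mu-1)\max_K\omega\leq e^{\mu(2M+1)}\big(2+2\max|D\zeta|\big).\qedhere
\]
\end{proof}

\section{Existence of classical solutions}\label{sec:exist}
We now combine the estimates.

\begin{theorem}\label{thm:exist}
On a bounded, mean convex, NCM domain of class $C^2$, problem \eqref{eq:main} has a unique solution $u\in C^2(\Omega)\cap C(\bar\Omega)$ for each $\alpha\in\R$ and $\psi\in C(\pa\Omega)$.
\end{theorem}

\begin{proof}
\textbf{Uniqueness.} Let $u,v\in C^2(\Omega)\cap C(\bar\Omega)$ satisfy $\mL u=\mL v$. Then $w=u-v$ solves $\tg^{ij}(Du)w_{ij}+\la b,Dw\ra=0$ for a continuous vector field $b$ in $\Omega$. The strong maximum principle gives
\begin{equation}\label{eq:comp}
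\max_{\bar\Omega}|u-v|=\max_{\pa\Omega}|u-v| .
\end{equation}

\textbf{Smooth boundary data.} Let $\psi\in C^2(\bar\Omega)$. Consider all solutions $u\in C^3(\Omega)\cap C^1(\bar\Omega)\cap W^{2,2}(\Omega)$ of
\begin{equation}\label{eq:sigma}
\mL u=\sigma\alpha\ \text{ in }\Omega,\qquad u=\sigma\psi\ \text{ on }\pa\Omega,\qquad0\leq\sigma\leq1 .
\end{equation}
By Theorem \ref{thm:B} with $a=|\alpha|$ they are uniformly bounded. By Lemmas \ref{lm:bdry} and \ref{lm:grad}(1) they are bounded in $C^1(\bar\Omega)$. By Theorem \ref{thm:ell}(2) they are bounded in $C^{1,\gamma}(\bar\Omega)$ for some $\gamma\in(0,1)$.

Fix $p>n/(1-\gamma)$. For $v\in C^{1,\gamma}(\bar\Omega)$ let $\mathcal Tv\in W^{2,p}(\Omega)$ be the solution $w$ of
\[
\tg^{ij}(Dv)w_{ij}=\alpha\ \text{ in }\Omega,\qquad w=\psi\ \text{ on }\pa\Omega,
\]
given by Theorem \ref{thm:ell}(1). The map $\mathcal T$ is compact on $C^{1,\gamma}(\bar\Omega)$, because $W^{2,p}(\Omega)$ embeds compactly in this space. It is continuous, because if $v_j\to v$ then every limit point of $\mathcal Tv_j$ solves the linear problem for $v$. A solution of $u=\sigma\mathcal Tu$ satisfies \eqref{eq:sigma} and is smooth in $\Omega$ by Schauder theory, so it obeys the bound above. By Theorem \ref{thm:ell}(3), $\mathcal T$ has a fixed point. It solves \eqref{eq:main} and lies in $C^\infty(\Omega)\cap C^1(\bar\Omega)$.

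\textbf{Continuous boundary data.} Choose $\psi_j\in C^\infty(N)$ converging uniformly to $\psi$ on $\pa\Omega$, and let $u_j$ be the corresponding solutions. By \eqref{eq:comp} they converge uniformly to some $u\in C(\bar\Omega)$ with $u=\psi$ on $\pa\Omega$. By Lemma \ref{lm:grad}(2), Theorem \ref{thm:ell}(2) and the Schauder estimates, they are bounded in $C^3$ on compact subsets of $\Omega$. Hence $u\in C^2(\Omega)$ and $\mL u=\alpha$.
\end{proof}

\appendix
\section{Existence of generalized solutions}\label{sec:app}
For completeness we also prove \cite[Theorem 1.2]{Zhou19}. Let $\Omega\subset\subset\mB$ be bounded open sets in $N$, with $\pa\Omega$ Lipschitz. A Caccioppoli set is a set of locally finite perimeter in $\mB\times\R$. Its perimeter in the metric $e^{2\alpha r/n}(g+dr^2)$ is
\[
P_\alpha(F,K)=\int_Ke^{\alpha r}\,d|D\lambda_F|,
\]
where $|D\lambda_F|$ refers to the product metric. Sets which differ by a null set are identified. A function $u$ as in the next theorem is what \cite{Zhou19} calls a generalized solution.

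\begin{theorem}
Let $\psi:\mB\to[-\infty,\infty]$ be measurable, and suppose its subgraph $\Psi$ is a Caccioppoli set. There is a measurable $u:\mB\to[-\infty,\infty]$, equal to $\psi$ outside $\bar\Omega$, whose subgraph $U$ is a Caccioppoli set and satisfies $P_\alpha(U,K)\leq P_\alpha(F,K)$ for every compact $K\subset\bar\Omega\times\R$ and every Caccioppoli set $F$ with $F\Delta U\subset K$.
\end{theorem}

\begin{proof}
We truncate the data as in \cite{Zhou19}, but minimize directly among sets. The standard comparison of a largest minimizer with its translates then shows that it is a subgraph.

Fix an open set $\Omega'$ with $\Omega\subset\subset\Omega'\subset\subset\mB$, and put $\mP(F)=P_\alpha(F,\Omega'\times\R)$. Let $A_k^\pm$ be the subgraph of the function equal to $\pm k$ on $\bar\Omega$ and to $\max\{-k,\min\{\psi,k\}\}$ elsewhere. Let $\mA_k$ be the class of Caccioppoli sets $F$ with $A_k^-\subset F\subset A_k^+$. It contains $A_k^\pm$, its members agree outside $\bar\Omega\times[-k,k]$, and $\mP$ is finite on it. By compactness and lower semicontinuity, $\mP$ has minimizers in $\mA_k$, and one of them, $U_k$, maximizes the volume of $U_k\setminus A_k^-$.

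Let $\tau(x,r)=(x,r-s)$ with $s>0$, so that $\mP(\tau F)=e^{-\alpha s}\mP(F)$. Since $A_k^\pm$ are subgraphs, both $U_k\cap\tau^{-1}U_k$ and $U_k\cup\tau U_k$ belong to $\mA_k$. Comparing $U_k$ with the first gives $\mP(U_k\cap\tau U_k)\geq\mP(\tau U_k)$. The inequality
\[
\mP(U_k\cup\tau U_k)+\mP(U_k\cap\tau U_k)\leq\mP(U_k)+\mP(\tau U_k)
\]
then shows that the second is a minimizer. By maximality, $\tau U_k\subset U_k$.

Let $F$ be a Caccioppoli set equal to $\Psi$ outside $\bar\Omega\times\R$, and put $O_t=\Omega'\times(-t,t)$. For $t<k$, the set equal to $F$ in $\{|r|<t\}$ and to $U_k$ elsewhere belongs to $\mA_k$. Hence for almost every $t\in(0,k)$,
\begin{equation}\label{eq:glue}
P_\alpha(U_k,O_t)\leq P_\alpha(F,O_t)+\int_{\Omega\times\{\pm t\}}e^{\alpha r}|\lambda_F-\lambda_{U_k}|\,dH^n .
\end{equation}
Taking $F=\Psi$ bounds the perimeters of the $U_k$ locally. So a subsequence converges in $L^1_{loc}$ and a.e. to a Caccioppoli set $U$, equal to $\Psi$ outside $\bar\Omega\times\R$. Since $\tau U\subset U$ for all $s>0$, the set $U$ is the subgraph of a measurable function $u$.

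Finally let $F$ and $K$ be as in the statement. For almost every large $t$, the last term of \eqref{eq:glue} tends to zero by Fubini's theorem and dominated convergence. Thus $P_\alpha(U,O_t)\leq P_\alpha(F,O_t)$. The two perimeter measures agree on the open set $O_t\setminus K$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{CHH19} J.-B.~Casteras, E.~Heinonen and I.~Holopainen, Dirichlet problem for $f$-minimal graphs, \emph{J. Anal. Math.} 138 (2019), 917--950.

\bibitem{Eic09} M.~Eichmair, The Plateau problem for marginally outer trapped surfaces, \emph{J. Differential Geom.} 83 (2009), 551--583.

\bibitem{GZ20} Q.~Gao and H.~Zhou, The area minimizing problem in conformal cones, arXiv:2001.06207.

\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

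\bibitem{Ilm94} T.~Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no.~520.

\bibitem{JS68} H.~Jenkins and J.~Serrin, The Dirichlet problem for the minimal surface equation in higher dimensions, \emph{J. Reine Angew. Math.} 229 (1968), 170--187.

\bibitem{Kor86} N.~Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, \emph{Proc. Sympos. Pure Math.} 45, Part 2, Amer. Math. Soc., 1986, 81--89.

\bibitem{Lie88} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{LM89} S.~Luckhaus and L.~Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions, \emph{Arch. Rational Mech. Anal.} 107 (1989), 71--83.

\bibitem{Mag12} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

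\bibitem{MS08} J.~Metzger and F.~Schulze, No mass drop for mean curvature flow of mean convex hypersurfaces, \emph{Duke Math. J.} 142 (2008), 283--312.

\bibitem{Sim22} D.~A.~Simmons, Regularity of almost-minimizers of H\"older-coefficient surface energies, \emph{Discrete Contin. Dyn. Syst.} 42 (2022); arXiv:2008.06150.

\bibitem{Spr07} J.~Spruck, Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$, \emph{Pure Appl. Math. Q.} 3 (2007), 785--800.

\bibitem{Wang11} X.-J.~Wang, Convex solutions to the mean curvature flow, \emph{Ann. of Math.} 173 (2011), 1185--1239.

\bibitem{Whi00} B.~White, The size of the singular set in mean curvature flow of mean-convex sets, \emph{J. Amer. Math. Soc.} 13 (2000), 665--695.

\bibitem{Whi15} B.~White, Subsequent singularities in mean-convex mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1457--1468.

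\bibitem{Zhou19} H.~Zhou, Generalized solutions to the Dirichlet problem of translating mean curvature equations, arXiv:1902.01512. Published in revised form as: The Dirichlet problem of translating mean curvature equations, \emph{Rev. Mat. Iberoam.} 40 (2024), 1529--1570. Our numbering refers to the arXiv version of February 2019.

\bibitem{Zhou22} H.~Zhou, A blow-up method to prescribed mean curvature graphs with fixed boundaries, arXiv:2208.07213.

\end{thebibliography}
\end{document}
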